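# A symmetry-protected topological time crystal with unbounded lifetime under noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a one-dimensional symmetry-protected topological time crystal whose lifetime stays infinite in the presence of noise. The driven cluster chain is supplemented by local measurements and a time-periodic, nearest-neighbor classical controller. The controller has a fixed number of bits per site and is itself faulty. We prove that the edge qubit oscillates at twice the driving period for all times in the thermodynamic limit. The result holds for every initial spin state and every sufficiently weak local symmetric perturbation, coherent or dissipative. It needs neither disorder nor many-body localization, and the controller learns nothing about the edge state. The bulk spins can be left maximally mixed, or held in a topological phase with string order. We also show that no symmetric Hamiltonian drive has this stability, and that the symmetry assumption cannot be dropped. The proof rests on Gács's theorem on reliable cellular automata.

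---

A discrete time crystal responds to a periodic drive with a rigid multiple of the driving period [1]. Symmetry-protected topological (SPT) order allows this response to be confined to the boundary [2,3]. Zhang *et al.* observed such an SPT time crystal in a chain of 14 superconducting qubits [4]. Its edge spins oscillated for up to 40 cycles, and an echo experiment traced the decay to circuit errors.

Later experiments reached longer chains and introduced other protection mechanisms, including prethermalization and quasiperiodic driving [5–8]. Like localization, these mechanisms suppress coherent perturbations. They do not remove the entropy that a noisy environment produces. As we show below, symmetric noise of rate $\kappa$ limits every symmetric Hamiltonian drive to a lifetime of order $1/\kappa$ at infinite temperature.

Dissipation and feedback can stabilize conventional time crystals, whose order is visible throughout the bulk [9–11]. In particular, Machado *et al.* built one in one dimension from Gács's cellular automaton [9,12]. The topological case is harder, because the variable to be protected cannot be read anywhere in the bulk. String order survives a finite amount of strongly symmetric noise [13], but in the steady-state models of Refs. [14,15] it is destroyed by generic symmetric noise at any rate. Chirame *et al.* stabilized it when every error is heralded [15]. Local decoders for the related Majorana and repetition codes are also known [16–18]; those with thresholds under continual noise use schedules that are not periodic in time [17] or noiseless classical cells [18]. Autonomous quantum memories have been constructed as well [19]. To our knowledge, none of these works gives a one-dimensional chain with a locally readable edge qubit that survives unheralded noise indefinitely.

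In this paper, we prove that such a chain exists and is an SPT time crystal. The use of Gács's automaton for temporal order comes from Ref. [9], and the view of a topological chain as a repetition code from Refs. [15,16]. Our main new ingredient is a way to run the automaton on a bit that no cell can read. Each cell holds two copies of the automaton, and measured stabilizers tell neighboring cells how to pair their copies. Complete proofs are given in the Supplementary Materials.

## Model Hamiltonian

We consider $L=2N$ spins with stabilizers $S_k=\sigma^z_{k-1}\sigma^x_k\sigma^z_{k+1}$, $2\le k\le L-1$. The ideal drive has period $T=2$ and is that of Ref. [4]:

$$
H_0(s)=\begin{cases}\dfrac{\pi}{2}\sum_k\sigma^x_k, & 0\le s<1,\\[2mm] -\sum_k J_kS_k, & 1\le s<2.\end{cases}\tag{1}
$$

The real couplings $J_k$ are arbitrary. We call an operator *symmetric* if it commutes with both $G_o=\prod_{k\ \rm odd}\sigma^x_k$ and $G_e=\prod_{k\ \rm even}\sigma^x_k$.

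The operators
$$
\bar Z=\sigma^z_1,\qquad \bar X=\sigma^x_1\sigma^z_2,\qquad \bar Y=i\bar X\bar Z
$$
commute with all stabilizers and define the *edge qubit*. Up to a phase, the ideal pulse is $G=G_oG_e$. It acts on this qubit as $\bar Y$, and so reverses both $\bar Z$ and $\bar X$. We follow the left edge and count time in periods $t$.

The perturbed evolution is

$$
\dot\rho=-i[H_0,\rho]+\sum_I\Big(-i[h_I,\rho]+\sum_\mu \ell_{I\mu}\rho\,\ell_{I\mu}^\dagger-\tfrac12\{\ell_{I\mu}^\dagger\ell_{I\mu},\rho\}\Big).\tag{2}
$$

Here $I$ runs over intervals of $r$ consecutive sites. The operators $h_I$ and $\ell_{I\mu}$ are symmetric, are supported on $I$, and satisfy

$$
\|h_I\|+\sum_\mu\|\ell_{I\mu}\|^2\le\varepsilon.\tag{3}
$$

They may depend on position, on time, and on the classical record of earlier periods. This class contains the pulse error $\delta\,\sigma^x_k$, the interaction $V_k\sigma^x_k\sigma^x_{k+1}$ and the field $h_k\sigma^x_k$ of Ref. [4], together with all weak local symmetric decoherence.

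## Feedback setup

We use one external result. Let $f:\mathbb A^3\to\mathbb A$ be a local rule on a finite alphabet. A random history $\eta(x,t)$, $x\in\mathbb Z$, has a *fault* at $(x,t)$ if
$$
\eta(x,t)\ne f\big(\eta(x-1,t-1),\eta(x,t-1),\eta(x+1,t-1)\big).
$$
It is a *$p$-perturbation* if, conditionally on the history before time $t$, any $k$ specified positions are all faulty at time $t$ with probability at most $p^k$.

**Gács's theorem** [12] (see also Ref. [20] for the noise condition). *There exist $\mathbb A$, $f$, a map $b:\mathbb A\to\{0,1\}$, configurations $\xi^0,\xi^1\in\mathbb A^{\mathbb Z}$ and $p_0>0$ with the following property. Every $p_0$-perturbation started from $\xi^a$ satisfies $\Pr[b(\eta(x,t))=a]>2/3$ for all $x$ and $t$.*

The odd and even sublattices get identical controllers. We label the spins of one sublattice by $n=1,\dots,N$ and attach a classical cell to each. Exactly one stabilizer has its $\sigma^z$ factors on spins $n$ and $n+1$. We write its reported value as $(-1)^{d_n}$. Sums of bits are taken modulo two.

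To fit the automaton on an open chain, we place it on the ring of positions $1-N,\dots,N$ and assign positions $n$ and $1-n$ to cell $n$. A *register* holds the two symbols at these positions. The rule $f$ then becomes a nearest-neighbor rule $F_n$ on registers, which is the same for all $1<n<N$. We write $b(R)$ for the bit of the symbol at position $n$.

Each cell has two registers, $R^0_n$ and $R^1_n$, initialized to $\xi^0$ and $\xi^1$. The spins start in an arbitrary state. To prepare them, we read all stabilizers once and set them to $+1$ with $\sigma^x$ pulses on sites $k\ge3$. This does not affect the edge qubit. We assume that the preparation is ideal.

Every period of the evolution (2) is followed by the same three steps.

1. Measure all stabilizers projectively.
2. In each cell, compute for $a=0,1$
$$
\tilde R^a_n=F_n\big(R^{a+d_{n-1}}_{n-1},\,R^a_n,\,R^{a+d_n}_{n+1}\big),\tag{4}
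$$
omitting the missing neighbor at either end.
3. Choose a bit $u_n$, apply $(\sigma^x)^{u_n}$ to the spin, and set $R^a_n=\tilde R^{a+u_n}_n$.

A *correcting* cell chooses $u_n=b(\tilde R^0_n)$. We consider two modes of operation:

- In the **restoring mode**, all cells are correcting.
- In the **scrambling mode**, only the cells of physical sites 1 and 2 are correcting. Every other pulse is decided by an independent fair coin, so the registers have no influence on the bulk spins.

Readouts and cells may fail. A failed readout reports an arbitrary value. A failed cell writes arbitrary register contents and, if it is correcting, chooses its pulse arbitrarily. The *record* consists of all true and reported outcomes, failures, register contents and pulses. Failures may depend on the record, including the current true outcomes. We require only that, given this information, any $k$ specified components all fail in the current period with probability at most $\varepsilon^k$.

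Small symmetric errors of the feedback pulses count as part of the next period's perturbation. The whole protocol is local, symmetric and periodic in time.

## Symmetry breaking at the boundary

Let $\rho_{\rm edge}(t)$ be the state of the edge qubit after $t$ periods, together with any external system entangled with it.

**Theorem 1.** *For every range $r$ there are constants $\varepsilon_0,C>0$ such that the following holds for all $\varepsilon\le\varepsilon_0$, all $J_k$ and all initial spin states. Put*
$$
\gamma=C\varepsilon^{1/(6r)},\qquad \Delta=6t\,2^{-L}.
$$

*(a) In both modes, for $t<L/2$,*
$$
\big\|\rho_{\rm edge}(t)-\bar Y^t\rho_{\rm edge}(0)\bar Y^t\big\|_1\le4\gamma+\Delta.\tag{5}
$$

*(b) In both modes, any operation on the edge qubit at time zero changes the later joint state of the record and spins $3,\dots,L$ by at most $2\Delta$ in trace norm.*

*(c) In the scrambling mode, spins $3,\dots,L$ are exactly maximally mixed at the end of every period.*

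The constant $\gamma$ does not depend on $t$ or $L$. For product states in the computational basis, the edge autocorrelator $A_1(t)=\langle\sigma^z_1(t)\sigma^z_1(0)\rangle$ measured in Ref. [4] therefore obeys

$$
\inf_{t\ge0}\ \liminf_{L\to\infty}\ (-1)^tA_1(t)\ \ge\ 1-4\gamma.\tag{6}
$$

The subharmonic response thus has no decaying envelope, and its period is rigid against all perturbations (3). By Eq. (5), the anticommuting operator $\bar X$ oscillates equally well, so the edge is a quantum memory.

Part (b) shows that the oscillation is not copied from a classical clock. Gács's automaton does run internal counters, and we do not claim that the registers are stationary. In the thermodynamic limit, however, they carry no information about the phase of the edge oscillation. Part (c) shows that the bulk spins can be free of any subharmonic response.

The mechanism is as follows. After the measurements, symmetric noise amounts to a hidden pattern of flips $E_n\in\{0,1\}$ on each sublattice. The stabilizers reveal only the differences $E_n+E_{n+1}$. These differences are exactly what Eq. (4) needs to make the hidden variables $R_n^{a+E_n}$ evolve as two separate copies of Gács's automaton. A new flip merely exchanges the two copies in one cell, which the automaton treats as an ordinary fault. Since copy $a$ remembers the bit $a$, register $R^0_n$ displays $E_n$ with high probability.

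## Feedback-protected topological states

In the restoring mode, the bulk remains topologically ordered.

**Theorem 2.** *Under the assumptions of Theorem 1, the restoring mode gives $\langle\sigma^z_j\rangle=0$ for $2\le j\le L-1$. Moreover, for all $j<k\le L-2t$ with $k-j$ even,*
$$
\big\langle\sigma^z_j\,\sigma^x_{j+1}\sigma^x_{j+3}\cdots\sigma^x_{k-1}\,\sigma^z_k\big\rangle_t\ \ge\ 1-4\gamma-\Delta.\tag{7}
$$

As $L\to\infty$, this bound is uniform in time and in the length of the string. It therefore holds in every long-time limit state. Strictly local dynamics can thus sustain one-dimensional SPT order against generic symmetric noise without heralding. The instabilities found in Refs. [14,15] belong to the dissipators studied there, and do not reflect a general obstruction.

## Limits of stability

Two simple bounds show why feedback and symmetry are needed.

**Proposition 1.** *Let the spins evolve without feedback under any symmetric time-dependent Hamiltonian, with jump operators $\sqrt\kappa\,\sigma^x_j$ and $\sqrt\kappa\,S_k$ on all sites. Then the average of $A_1(t)$ over computational basis states has modulus at most $\exp(-4\kappa t)$, for every $L$.*

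This covers localized and prethermal drives alike. The same noise satisfies Eq. (3) with $r=3$ and $\varepsilon=4\kappa$, so Theorem 1 removes the decay completely for small $\kappa$.

**Proposition 2.** *Consider any protocol and two runs whose states always agree outside the first $m$ spins, with the controller included. Add noise that, after each period, replaces these $m$ spins by the maximally mixed state with probability $\lambda$. Then the two runs are within trace distance $(1-\lambda)^t$.*

Hence a time crystal whose phase is visible only at the edge cannot survive arbitrary symmetry-breaking noise.

## Conclusion and outlook

We have proved that an SPT time crystal can keep its edge oscillation forever under symmetric noise, with local, periodic and faulty feedback. The result is an existence theorem, and it has four limitations.

- It inherits the very large cells of Gács's automaton, and we have not estimated the threshold.
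- It assumes ideal preparation and projective measurements, although outcomes may be misreported.
- It excludes symmetry-breaking errors such as transmon relaxation, as Proposition 2 shows it must.
- For finite chains, we have proved only a lifetime of at least $L/2-1$ periods. Equation (S5) converts any stronger bound for the classical automaton on a finite ring into a bound for the spins.

It would be interesting to find a small controller with the same property, and to extend the construction to non-Abelian symmetries.

---

# Supplementary Materials

Throughout, we set
$$
q=3(4r\varepsilon)^{1/r},\qquad p=(6q)^{1/6},
$$
and choose $\varepsilon_0$ so that $q\le2^{-12}$. Then $\varepsilon\le q$ and $p<1$.

## I. From quantum noise to spin flips

### A. Dual spins

For $e\in\{0,1\}^L$, write $X^e=\prod_j(\sigma^x_j)^{e_j}$. We identify $e$ with its support. Following the Kennedy–Tasaki duality [21], define

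$$
\tau_j=\sigma^z_j\prod_{i<j,\ i\ \rm even}\sigma^x_i\quad(j\text{ odd}),\qquad
\tau_j=\sigma^z_j\prod_{i>j,\ i\ \rm odd}\sigma^x_i\quad(j\text{ even}).
$$

We use four elementary facts.

**(F1)** The $\tau_j$ commute, $\sigma^x_j$ anticommutes with $\tau_j$ and with no other $\tau_i$, and $S_k=\tau_{k-1}\tau_{k+1}$. In particular, the $\tau_j$ have a nondegenerate joint eigenbasis.

**(F2)** A symmetric operator supported on an interval $I$ commutes with $\tau_j$ for $j\notin I$. Indeed, the restriction of $\tau_j$ to $I$ is the identity or the restriction of $G_o$ or $G_e$.

**(F3)** Every symmetric operator is a linear combination of operators $X^e$ times products of stabilizers. Indeed, a symmetric Pauli string has an even number of $\sigma^z$ factors on each sublattice, and $\sigma^z_{k-1}\sigma^z_{k+1}=\sigma^x_kS_k$.

**(F4)** $X^e$ commutes with all stabilizers exactly when $e$ belongs to $\Gamma=\{\emptyset,\text{odd sites},\text{even sites},\text{all sites}\}$.

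In the first half of a period, pass to the interaction picture of the ideal pulse. This preserves the support, symmetry and norm of each perturbation term. Since $G$ commutes with all symmetric operators, one period of Eq. (2) is the channel $\rho\mapsto G\,\mathcal N(\rho)\,G$. The channel $\mathcal N$ is generated over time 2 by terms obeying Eq. (3) and, during the second half, by $-\sum_kJ_kS_k$. Its Kraus operators $K_\mu$ are symmetric.

Given the record, the spins begin each period in a known joint eigenspace of the stabilizers, with projector $P$. By (F3),

$$
K_\mu P=\sum_e a_\mu(e)X^eP.
$$

Define $w(e)=\sum_\mu|a_\mu(e)|^2$. Choose a joint $\tau$-eigenstate $|\tau\rangle$ in the range of $P$. By (F1), the vectors $X^e|\tau\rangle$ are orthonormal. So $w(e)$ is the probability that measuring all $\tau_j$ in $\mathcal N(|\tau\rangle\langle\tau|)$ finds exactly the flips $e$. In particular, $w$ is a probability distribution.

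### B. Flips are rare

**Lemma 1.** *For every set $A$ of sites, $\sum_{e\supseteq A}w(e)\le q^{|A|}$.*

*Proof.* Let $\pi_j$ project onto the eigenvalue of $\tau_j$ opposite to its value in $|\tau\rangle$. Put $z=(4r\varepsilon)^{-1/r}\ge1$ and
$$
M=\prod_{j\in A}\big(1+(z-1)\pi_j\big).
$$
Initially $\langle M\rangle=1$. The stabilizers commute with $M$. By (F2), so does every perturbation term whose interval misses $A$.

For an interval $I$ that meets $A$, write $M=M_IM'$, where $M_I$ contains the factors with $j\in I$. Then $1\le M_I\le z^r$, and the positive operator $M'$ commutes with $M_I$ and with all terms on $I$. Let $\mathcal L_I^\dagger$ be the Heisenberg generator of those terms. Equation (3) gives
$$
\mathcal L_I^\dagger(M)=\mathcal L_I^\dagger(M_I)\,M'\le2\varepsilon z^rM'\le2\varepsilon z^rM.
$$

At most $r|A|$ intervals meet $A$. By Grönwall's inequality, after time 2,
$$
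\langle M\rangle\le\exp(4r\varepsilon z^r|A|)=\exp|A|\le3^{|A|}.
$$
On the event $e\supseteq A$ we have $M=z^{|A|}$. Markov's inequality bounds the probability of this event by $(3/z)^{|A|}=q^{|A|}$. ∎

### C. Interference is negligible

Define the *flip process* by replacing $\mathcal N$ in every period with a random $X^e$, drawn from the distribution $w$ determined by the current record. The pattern $e$ is not added to the record, and all other steps are unchanged.

**Lemma 2.** *After $t$ periods, the true process and the flip process differ by at most $\Delta=6t\,2^{-L}$ in trace norm. The comparison includes the spins, the record and any external system.*

*Proof.* Take an input $\rho$ supported in the range of $P$. By (F4), the stabilizer measurement after $\mathcal N$ retains the term $X^e\rho X^{e'}$ only when $e+e'\in\Gamma$. Its coefficient is $\sum_\mu a_\mu(e)a_\mu(e')^*$, of modulus at most $\sqrt{w(e)w(e')}$.

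The terms with $e'=e$ give the flip process. The others have total trace norm at most
$$
\sum_{g\in\Gamma\setminus\{\emptyset\}}\ \sum_e\sqrt{w(e)w(e+g)}.\tag{S1}
$$
Each such $g$ has at least $L/2$ elements. Hence $e$ or $e+g$ lies in $B=\{e:|e|\ge L/4\}$. By Cauchy–Schwarz, the inner sum is at most $2\sqrt{w(B)}$. Lemma 1 and a union bound give
$$
w(B)\le2^Lq^{L/4}\le4^{-L}.
$$
So (S1) is at most $6\cdot2^{-L}$.

In both processes, each period starts in a stabilizer eigenspace fixed by the record. We may therefore replace the periods one at a time. Channels contract the trace norm, so the $t$ errors add. ∎

Let $\rho_0$ be the prepared state, and let $E(t)$ be the sum modulo two of all noise flips and step-3 pulses up to time $t$. Given its full history, the flip process is in the state
$$
X^{E(t)}G^t\rho_0\,G^tX^{E(t)}.\tag{S2}
$$
The joint law of $E$ and the subsequent record does not depend on $\rho_0$.

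## II. Reliability of the controller

### A. From probability 2/3 to a small error

Gács's theorem allows arbitrary adversaries. Conditioning on an error therefore sharpens it.

**Lemma 3.** *Fix $(x,t)$ and its backward cone $\{(y,s):0\le s\le t,\ |y-x|\le t-s\}$. Suppose that a random history on this cone starts from $\xi^a$ and obeys the conditional fault bound of a $p$-perturbation. Then the event $W=\{b(\eta(x,t))\ne a\}$ has probability at most $2p/p_0$.*

*Proof.* Let $\beta=\Pr(W)>0$. Let $\mathcal F_s$ be the history in the cone up to time $s$, and put $m_s=\Pr(W\mid\mathcal F_s)$, so that $m_0=\beta$. Let $s_*$ be the first time at which $m_s<\beta/2$, with $s_*=\infty$ if there is none.

Define a new law $Q$ as follows. While $s<s_*$, draw row $s+1$ from $\Pr(\,\cdot\mid\mathcal F_s,W)$. From time $s_*$ on, apply $f$ without faults. For $s<s_*$ and any nonempty set $A$ of positions,
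$$
Q(A\text{ is faulty at time }s+1\mid\mathcal F_s)\le\frac{p^{|A|}}{m_s}\le\Big(\frac{2p}{\beta}\Big)^{|A|}.
$$
Extend the history outside the cone by starting from $\xi^a$ and applying $f$ without faults. The result is a $(2p/\beta)$-perturbation on $\mathbb Z$.

Up to time $s_*$, the law $Q$ agrees with $\Pr(\,\cdot\mid W)$. Hence
$$
Q(s_*\le t)=\frac1\beta\,\mathbb E\big[m_{s_*};\,s_*\le t\big]\le\frac12.
$$
When $s_*>t$, the event $W$ occurs $Q$-almost surely. So $Q(W)\ge1/2$. This contradicts Gács's theorem unless $2p/\beta>p_0$. ∎

### B. Two hidden copies of the automaton

We work in the flip process and on one sublattice, indexing $E$ and $e$ by $n$. At the end of each period, define
$$
\eta^a_n(t)=R_n^{\,a+E_n(t)}(t),\qquad a=0,1.\tag{S3}
$$
Unfolding the registers makes each $\eta^a$ a history on the ring of $2N$ positions. It starts from $\xi^a$, because $E(0)=0$.

**Lemma 4.** *Each $\eta^a$ is a $p$-perturbation of $f$ on the ring.*

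*Proof.* Call cell $n$ *disturbed* in a period if at least one of six elementary events occurs:

- a noise flip at $n-1$, $n$ or $n+1$;
- a failed readout of $d_{n-1}$ or $d_n$;
- a failure of cell $n$.

Suppose that cell $n$ is undisturbed in period $t+1$, and write $E_n=E_n(t)$. Then $d_{n-1}=E_{n-1}+E_n$ and $d_n=E_n+E_{n+1}$. Equation (4) gives
$$
\tilde R_n^{a+E_n}=F_n\big(R_{n-1}^{a+E_{n-1}},R_n^{a+E_n},R_{n+1}^{a+E_{n+1}}\big)=F_n\big(\eta^a_{n-1}(t),\eta^a_n(t),\eta^a_{n+1}(t)\big).\tag{S4}
$$
Step 3 adds $u_n$ both to $E_n$ and to the register label. So $\eta^a_n(t+1)=\tilde R_n^{a+E_n}$, whatever the value of $u_n$. An undisturbed cell therefore contains no fault.

Now condition on the entire past of the flip process. The new flips have law $w$. Given these flips, the failures obey their assumed bound, since they depend only on the record and the current outcomes. By Lemma 1 and $\varepsilon\le q$, any $k$ distinct elementary events all occur with probability at most $q^k$.

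Any $k$ ring positions occupy at least $k/2$ cells. Among these cells we can select $k'\ge k/6$ whose labels differ pairwise by at least 3. Their lists of elementary events are disjoint. A union bound over one event from each list shows that all of them are disturbed with probability at most
$$
6^{k'}q^{k'}\le(6q)^{k/6}=p^k.
$$
Averaging over the part of the past that is not contained in the history of $\eta^a$ proves the lemma. ∎

### C. Residual flips

Suppose that a correcting cell $n$ does not fail in period $t$. Let $E'_n$ be the value of $E_n$ just before its pulse. Step 3 and Eq. (S3) give $\eta_n^a(t)=\tilde R_n^{a+E'_n}$, so
$$
u_n=b(\tilde R^0_n)=b\big(\eta_n^{E'_n}(t)\big).
$$
If both hidden copies display their correct bits, then $u_n=E'_n$ and $E_n(t)=0$. Therefore
$$
\Pr[E_n(t)=1]\le\varepsilon+\sum_{a=0,1}\Pr\big[b(\eta^a_n(t))\ne a\big].\tag{S5}
$$

If $n+t\le N$, the backward cone of position $n$ lies within $[1-N,N]$, where the ring and the line agree. Lemmas 3 and 4 then give
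$$
\Pr[E_n(t)=1]\le\varepsilon+\frac{4p}{p_0}\le C\varepsilon^{1/(6r)}=\gamma,\tag{S6}
$$
with $C$ depending only on $r$ and $p_0$. In terms of physical sites, Eq. (S6) holds at every correcting site $j\le L-2t$.

## III. Proofs of the main results

We now index $E$ by physical sites. Factor the Hilbert space into the edge qubit and its complement, whose operators are those commuting with $\bar X$ and $\bar Z$. All operators on spins $3,\dots,L$ belong to the complement. Also
$$
\sigma^x_1=\bar X\,\sigma^z_2,\qquad\sigma^x_2=\bar Z\,(\sigma^z_1\sigma^x_2),
$$
and in each case the second factor belongs to the complement. Thus $X^EG^t$ is a tensor product. Its factor on the edge qubit is $\bar X^{E_1}\bar Z^{E_2}\bar Y^t$, up to a phase.

**Proof of Theorem 1.** (a) For $t<L/2$, Eq. (S6) gives $E_1(t)=E_2(t)=0$ with probability at least $1-2\gamma$. On this event, the edge state in Eq. (S2) is exactly $\bar Y^t\rho_{\rm edge}(0)\bar Y^t$. The remaining histories contribute at most $4\gamma$ to the trace norm. Lemma 2 adds $\Delta$.

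(b) An operation on the edge qubit commutes with the preparation and leaves the state of the complement unchanged. In the flip process, it also leaves the law of $E$ and of the record unchanged. Since $X^EG^t$ is a tensor product, the joint state of the record and the complement is the same in the two runs. Applying Lemma 2 to each run gives $2\Delta$.

(c) We argue directly in the true process. Consider a nonidentity Pauli string on spins $3,\dots,L$. If it contains a factor $\sigma^y$ or $\sigma^z$, the fair coin at that site makes its expectation vanish. Otherwise it is a product of $\sigma^x$ operators, with leftmost site $i\ge3$. It then anticommutes with $S_{i-1}$, which has a definite value given the record. Its expectation vanishes in this case too. ∎

**Proof of Theorem 2.** Given the record, the spins are in a stabilizer eigenspace. Since $\sigma^z_j$ anticommutes with $S_j$, its expectation is zero.

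The string in Eq. (7) equals $S_{j+1}S_{j+3}\cdots S_{k-1}$. In the state (S2), it has the value $(-1)^{E_j+E_k}$. By Eq. (S6), this value is $-1$ with probability at most $2\gamma$. Lemma 2 completes the proof. ∎

**Proof of Proposition 1.** Let $O$ be $\sigma^z_1$ evolved in the Heisenberg picture, and put $\|O\|_2^2=2^{-L}\operatorname{tr}O^\dagger O$. The dynamics is symmetric, so $O$ always anticommutes with $G_o$, and so does every Pauli string in its expansion.

By (F4), the only Pauli strings commuting with all jump operators are $1$, $G_o$, $G_e$ and $G$. None of them occurs in $O$. The dissipator therefore damps each string in $O$ at a rate of at least $2\kappa$. The Hamiltonian preserves $\|O\|_2$, so after time $2t$ we have $\|O\|_2\le\exp(-4\kappa t)$. The averaged autocorrelator is $2^{-L}\operatorname{tr}(O\sigma^z_1)$, and Cauchy–Schwarz gives the claim. ∎

**Proof of Proposition 2.** Condition on the time of the first replacement. Just before it, the two runs agree outside the first $m$ spins. After it, they agree everywhere and continue to do so. They can differ only if no replacement has occurred, which has probability $(1-\lambda)^t$. ∎
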